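# Rounding and Exact Asymmetry of Random-Field Tricritical Systems in Three Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Approximate renormalization-group calculations indicate that random fields convert first-order transitions of the $d=3$ spin-1 Ising model and leave a flat, asymmetric coexistence region. We give rigorous results on both effects for nearest-neighbor models on the cubic lattice. In the strongly anisotropic Blume-Capel model, at temperatures where the pure density jumps by nearly 1, weak Gaussian fields make every density jump small while the ferromagnetic phase survives. In part of this regime coexistence is removed entirely, except possibly at densities close to 1. For equal bilinear and biquadratic couplings, the isotropic ground-state problem reduces exactly to the random-field Ising model. The coexisting densities are $1$ and $1-m^*$, where $m^*$ is the spontaneous magnetization of that model.

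---

The effect of quenched disorder on a first-order transition depends on the dimension. In $d\le2$, any amount of randomness rounds the transition [1,2]. In $d=3$ a threshold is expected [2,3], and renormalization-group work on random-bond tricritical points gives a very small coexistence exponent, $\beta_u\approx0.02$ [4]. Kabakçıoğlu and Berker [5] treated random fields in the Migdal-Kadanoff approximation. They found that the fields remove part of the first-order line while the ordered phase survives. They also found a nearly flat coexistence top, lying almost entirely on the dilute branch.

To our knowledge, these findings have not been established on a Euclidean lattice. Other treatments of the random-field spin-1 model are of mean-field type [6]. Rigorous work in $d=3$ shows that order persists in weak fields [7,8], including in some three-state systems [9], but not that the fields can remove coexistence while order remains. In $d=2$, where rounding is a theorem, the fields destroy the order as well. Here we prove that the two effects separate in $d=3$. We also solve a special case in which the asymmetry and flatness can be read off exactly.

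We study the Blume-Emery-Griffiths Hamiltonian
$$
\mathcal H=-\sum_{\langle ij\rangle}\big(J_{ij}s_is_j+K_{ij}s_i^2s_j^2\big)+\Delta\sum_is_i^2-\sum_i(h_i+H)s_i ,\tag{1}
$$
with $s_i=0,\pm1$, nonrandom couplings and quenched fields $h_i$. Unless stated otherwise, $H=0$. Put $a_{ij}=(J_{ij}+K_{ij})/2$ and $D=\Delta-\sum_ja_{ij}$. Then
$$
\mathcal H=\sum_{\langle ij\rangle}V_{ij}(s_i,s_j)+D\sum_is_i^2-\sum_i(h_i+H)s_i ,\tag{2}
$$
where $V_{ij}$ is $0$ for equal spins, $a_{ij}$ for a pair $(0,\pm1)$, and $2J_{ij}$ for a pair $(+1,-1)$. We call a bond with unequal spins a wall. The density $x$ is the $\Delta$ derivative of the quenched free energy, and a jump of $x$ is a first-order transition. An overline denotes the disorder average, and $C,c$ denote positive absolute constants.

We first take $K=0$, the case plotted in Ref. [5], and set $T=1$. Two general tools will be used.

The first is monotonicity. By the FKG inequality, every state lies between those with $+$ and $-$ boundary conditions. Let $m=\overline{\langle s_0\rangle^+}$ in infinite volume. Then
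$$
\text{any jump of }x\ \le\ 2m ,\tag{3}
$$
and $m=0$ implies that the Gibbs state is almost surely unique. To see (3), write $s^2=1+\mathbf 1_{s\ge1}-\mathbf 1_{s\ge0}$ and $s=\mathbf 1_{s\ge1}+\mathbf 1_{s\ge0}-1$. The $\pm$ conditions on a box around $i$ confine $\langle s_i^2\rangle$ to an interval of length $\langle s_i\rangle^+-\langle s_i\rangle^-$, whose ends are continuous in $\Delta$. Average over the fields and let the box grow.

The second tool is cluster swapping [10]. In a finite region take independent copies $s$ and $s'$, with $+$ and $-$ boundary conditions, and put $u=s-s'$. Given $s+s'$ and $|u|$, the signs of $u$ form a zero-field Ising ferromagnet with couplings $J_{ij}|u_iu_j|/2$ and a $+$ boundary. Open each bond having $u_iu_j>0$ with probability $1-e^{-J_{ij}u_iu_j}$. The Edwards-Sokal representation gives
$$
\langle s_i\rangle^+-\langle s_i\rangle^-=\big\langle u_i\,\mathbf 1\{i\text{ is joined to the boundary by open bonds}\}\big\rangle ,\tag{4}
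$$
and $u\ge1$ at every site so joined.

Our main result concerns $\mathbb Z^3$ with coupling $J$ on vertical bonds and $g$ on horizontal bonds. The $h_i$ are independent centered Gaussians of variance $\sigma^2$. Define
$$
z=e^{-J/2},\qquad \lambda=\ln(g/z),\qquad \rho=\sigma^2/g,\qquad D_*=\sigma^2e^{\lambda}.
$$

**Theorem 1.** *For every $\varepsilon>0$ there is $\delta>0$ such that the following holds whenever*
$$
J\ge1/\delta,\qquad \ln J\le\lambda\le\delta\rho,\qquad \rho\le\delta J .\tag{5}
$$

*(a) With the fields switched off, $x$ jumps by at least $1-\varepsilon$ at some $\Delta$.*

*(b) With the fields, $x\ge1-e^{-\lambda}$ for $D\le-D_*$, and $2m\le\varepsilon$ for $D\ge-D_*$. No jump of $x$ exceeds $\varepsilon$.*

*(c) If also $\lambda^2\le\delta\rho$, the Gibbs state is almost surely unique for each $D\ge-D_*$. Any coexistence is then confined to densities $x\ge1-e^{-\lambda}$.*

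*(d) The ordered phase survives: $m\ge1-\varepsilon$ for $\Delta\le-5J$.*

For large $J$, all hypotheses hold with, for example, $\lambda=\ln J$ and $\rho=\delta J$. To restore the temperature, write $(J,g,\sigma)=(J_0,g_0,\sigma_0)/T$ and let $T_0$ solve $\lambda=0$. For $\sigma_0^2=\delta J_0g_0$ and $g_0/J_0\to0$, condition (5) covers temperatures
$$
1-2\delta^2+o(1)<T/T_0<1-o(1).
$$
Parts (a), (b) and (d) thus apply over a fixed fraction of the temperature scale. In the regime of (c), the ordering transition has moved to a density within $e^{-\lambda}$ of 1.

An Imry-Ma estimate [3], not used in the proof, explains the window (5). A vertical wall between $0$ and $\pm1$ costs $J/2$, and its positional entropy over a length $1/g$ reduces this to $\lambda$. A wall between $+1$ and $-1$ in the dense system keeps a cost of order $J$. A chain with wall cost $t$ gains about $\sigma^2/t$ per site by breaking into domains, which beats the interchain coupling when $\rho\gg t$. For $\lambda\ll\rho\ll J$, the fields can afford the first kind of wall but not the second.

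In the proofs $\delta$ is small, so that $z$, $g$ and $D_*=\rho ze^{2\lambda}$ are small, while $\lambda$ and $\rho$ are large. Vertical bonds have weights $1$, $z$ or $z^4$. The weights of the walls leaving a given spin value sum to at most $2z$.

*Proof of (a).* We use the method of Kotecký and Shlosman [11]. Let $n=\lceil e^{\lambda/2}/g\rceil$, so that $zn$ is small and $gn$ is large. Cover a $2L\times2L\times2Ln$ torus with the $N=8L^3$ translates of the block $\{0,1\}^2\times\{0,\dots,n\}$ by multiples of $(1,0,0)$, $(0,1,0)$ and $(0,0,n)$.

The measure is reflection positive through planes of sites, so the chessboard estimate applies [11]. It states that events $E_1,\dots,E_k$, reflected into distinct blocks, occur together with probability at most $\prod\zeta(E_i)$. Here $\zeta(E)^N$ is the probability that $E$ occurs in all blocks.

Call a block bad if its spins are not all equal. Then either one of its four columns contains a wall, or all four columns are constant but not all equal. To bound $\zeta$, bound every single-site weight by $\max(1,e^{-D})$, and keep only the best constant configuration in the partition function.

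If a specified column contains a wall in every block, then $N/4$ vertical segments of length $n$ contain walls. Dropping the horizontal bonds gives
$$
\zeta_1\le3^{1/(2L)}(1+2z)^n\big[(1+2z)^n-1\big]^{1/4}.
$$
If the second event occurs in every block, all columns are constant and there are at least $Nn$ horizontal walls. Hence $\zeta_2\le3^{1/(2L)}e^{-gn/2}$.

Any $k$ given blocks are therefore all bad with probability at most $(4\zeta_1+\zeta_2)^k$. The base is as small as we wish, uniformly in $D$. Neighboring good blocks share sites and so carry the same spin. The Peierls argument then shows that any two sites have different spins with probability at most $\varepsilon/4$.

The occupied fraction $\hat x$ thus satisfies $\langle\hat x(1-\hat x)\rangle\le\varepsilon/4$. Choose $D_L$ with $\langle\hat x\rangle=1/2$, so that $\operatorname{Var}\hat x\ge(1-\varepsilon)/4$. The $D_L$ are bounded, and we pass to a convergent subsequence. By the exponential Chebyshev inequality, $\hat x$ concentrates on the interval between the one-sided derivatives of the free energy at the limit point. That interval has length at least $\sqrt{1-\varepsilon}\ge1-\varepsilon$. ∎

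Parts (b) and (c) rest on an estimate of Aizenman-Wehr type [1]. The new point is that it includes the entropy of the walls, so that $\lambda$ appears in place of $J$.

**Lemma.** *Assume (5) and $D\ge-D_*$. Take a vertical segment of $n\ge\sigma^{-2}$ sites, with all neighboring spins fixed to $+$, or all to $-$. Then*
$$
q_n:=\frac1n\sum_{i=1}^n\overline{\langle s_i\rangle^+-\langle s_i\rangle^-}\ \le\ C\,\frac{\lambda+gn}{\sigma\sqrt n}.\tag{6}
$$

*Proof.* First let $|D|\le D_*$, and put $G=\ln(Z^+/Z^-)$. Gaussian integration by parts and the Cauchy-Schwarz inequality give
$$
\sigma^2nq_n=\overline{G\textstyle\sum_ih_i}\le\sigma\sqrt n\,\|G\|_2 .
$$
Deleting the $4n$ horizontal bonds changes $G$ by at most $8gn$. It remains to show, for an isolated chain, that reversing the boundary spin at one end changes $\ln Z$ by at most $C\lambda$ in $L^2$.

Consider the $w=\lfloor1/D_*\rfloor\le n$ sites nearest that end. Let $R^\pm(t)$ be their partition function with boundary spin $s_0=\pm1$ and with $s_w=t$. Let $\omega$ be the largest value of $|\sum_{i\in I}h_i|$ over subintervals $I$ of these sites. A configuration with $k$ walls has $|\sum h_is_i|\le(k+1)\omega$, and $|D|w\le1$. Therefore
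$$
R^\pm(t)\le e^{1+\omega}(1+2ze^\omega)^w .
$$
For a lower bound, keep the $\binom wk$ configurations that go from $s_0$ to $t$ in $k=|t-s_0|\le2$ unit steps. Since $zw\le1$,
$$
R^\pm(t)\ge\tfrac14(zw)^2e^{-1-3\omega}.
$$
The ratio of the two full partition functions lies between the extreme values of $R^+(t)/R^-(t)$. Its logarithm is thus bounded in absolute value by
$$
2+4\omega+2e^\omega+2\ln\frac{2}{zw}.
$$
Since $\sigma^2w\le1$, Doob's inequality bounds the second moments of $\omega$ and $e^\omega$ by constants. Also $1/(zw)\le2\rho e^{2\lambda}\le2e^{3\lambda}$. This proves (6) for $|D|\le D_*$.

Now let $D\ge D_*$. By convexity of $\ln Z^\pm$ in $D$,
$$
\sum_i\langle s_i^2\rangle^\pm\le\frac2{D_*}\big[\ln Z^\pm(D_*/2)-\ln Z^\pm(D_*)\big].
$$
The empty configuration gives $Z^\pm(D_*)\ge e^{-J-2gn}$. Since $D_*\ge\sigma^2$, averaging over the fields gives $\overline{Z^\pm(D_*/2)}\le(1+2z)^n$. Jensen's inequality and $|s_i|=s_i^2$ yield
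$$
q_n\le\frac4{D_*}\Big(2z+2g+\frac Jn\Big)\le\frac{16}\rho+\frac4{\sigma^2n},
$$
where we used $J\le e^\lambda$. This implies (6), because $(\lambda+gn)/(\sigma\sqrt n)$ is at least both $2\sqrt{\lambda/\rho}$ and $1/(\sigma\sqrt n)$. ∎

*Proof of (b).* For $D\ge-D_*$, monotonicity gives $2m\le q_n$. With $n=\lceil\lambda/g\rceil$, the Lemma gives $2m\le C\sqrt{\lambda/\rho}\le C\sqrt\delta$. Equation (3) then bounds the jumps in this range.

For $D\le-D_*$, let $p(y)$ be the quenched pressure with weight
$$
\exp\Big[-\sum V_{ij}-y\sum(1-s_i^2)+\sum h_is_i\Big].
$$
It is convex, and $1-x=-p'(y)$ at $y=-D$. The all-plus configuration gives $p\ge0$. Dropping the horizontal bonds and using Jensen's inequality gives $p(0)\le\sigma^2/2+2z\le\sigma^2$. Hence $1-x\le\sigma^2/D_*=e^{-\lambda}$ for $y\ge D_*$. ∎

*Proof of (c).* Put $\theta=\lambda/\sqrt\rho\le\sqrt\delta$ and $n=\lceil\theta/g\rceil$. Then $gn\le2\theta$, and the Lemma gives $q_n\le C\sqrt\theta$. Divide the vertical chains into segments of $n$ sites. The segments again form a cubic lattice.

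Apply (4) in a large box made of segments. Call a segment active if $u>0$ throughout it, or if an open horizontal bond touches it. An open path from the origin to the boundary visits only active segments, apart from possibly the first.

Condition on the spins outside a segment $B$. Each horizontal bond is open with probability at most $4g$, so the second alternative has probability at most $16gn$. The first alternative is increasing in $s$ and decreasing in $s'$. Its probability is therefore largest when $s=+1$ and $s'=-1$ outside $B$. Call this largest value $P_B$. It depends only on the fields in $B$.

Under these extreme conditions, if $u>0$ throughout $B$, then all $n+1$ vertical bonds are open with probability at least $(1-e^{-J})^{n+1}\ge1/2$. Applying (4) to $B$ itself gives $\overline{P_B}\le2q_n$.

Mutually nonadjacent segments are conditionally independent given the remaining spins, and their fields are independent. A self-avoiding path of $2k$ steps on the segment lattice contains $k$ such segments besides its starting point. There are at most $2\cdot25^k$ such paths. Consequently, for every $k$,
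$$
2m\le4\big[25(2q_n+16gn)\big]^k .
$$
The bracket is less than 1 for small $\delta$, so $m=0$. ∎

*Proof of (d).* We combine the joint spin-field flip of Ding and Zhuang [8] with an anisotropic version of the coarse graining of Ref. [12].

*Step 1: the Peierls bound.* Take a box with $+$ boundary conditions. Let $h^A$ be the field with its signs reversed on a set $A$, and put $F_A=\ln Z(h^A)-\ln Z(h)$.

Condition on the fields outside the symmetric difference $A\triangle A'$. Then $F_A-F_{A'}$ is an odd function of the remaining fields, with partial derivatives bounded by 2. Gaussian concentration gives
$$
\Pr\big(|F_A-F_{A'}|\ge y\big)\le2\exp\Big(-\frac{y^2}{8\sigma^2|A\triangle A'|}\Big).\tag{7}
$$

If $s_0\ne1$, let $A(s)$ be the cluster of sites with $s\neq1$ that contains the origin, with its holes filled. It belongs to the family $\mathcal A$ of finite connected sets that contain the origin and have connected complement. For $A\in\mathcal A$ with $v$ vertical and $v'$ horizontal boundary bonds, put $W(A)=Jv+gv'$.

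Each boundary bond of $A(s)$ has spin $+1$ outside and spin $0$ or $-1$ inside. Let $S$ be the set of vacant inner endpoints. Reversing the spins and fields in $A$ lowers the energy by at least $2W-(4J+8g)|S|$. In any field, a site is vacant with conditional probability at most $e^\Delta/2$. So for $\Delta\le-5J$, the reversed system has $S$ vacant with probability at most $(e^{-5J}/2)^{|S|}$. Summing over $S$ and using $e^{-J}\le g/4$, we obtain
$$
\langle\mathbf 1\{A(s)=A\}\rangle\le e^{F_A-2W}(1+e^{-J})^{v+v'}\le e^{F_A-7W/4}.\tag{8}
$$
It suffices to show that $\sum_{\mathcal A}e^{-W}$ is small, and that with high probability $F_A\le3W/4$ for all $A\in\mathcal A$.

*Step 2: counting.* Now take $n=2^p$ with $J/g\le n<2J/g$, and call the vertical segments of length $n$ cells. Distances below refer to the lattice of cells. Put $r=\lceil W/J\rceil$, so that $r\ge v\ge2$.

Let $\Gamma$ be the set of cells containing an endpoint of a boundary bond of $A$. At most $2v$ of them touch a vertical boundary bond. At most $4v$ are horizontal neighbors of a partly filled cell. The rest belong to horizontal pairs of one full and one empty cell, and each such pair uses $n$ boundary bonds. Hence
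$$
|\Gamma|\le6v+2v'/n\le6r .
$$
The boundary of $A$ is a connected set of plaquettes [13], and it surrounds the origin. Some walk of length at most $Cr$ from the origin therefore visits all of $\Gamma$. For given $r$, there are at most $C^r$ choices of $\Gamma$.

The set $A$ is determined by its vertical boundary bonds, whose lower endpoints lie among the at most $6rn$ sites of $\Gamma$. We have $e^{-W}\le z^ve^{-J(r-1)/2}$ and $zn\le2Je^{-\lambda}\le2$. Thus
$$
\sum_{A\in\mathcal A}e^{-W}\le\sum_{r\ge2}C^r(1+z)^{6rn}e^{-J(r-1)/2}\le Ce^{-J/2}.\tag{9}
$$

*Step 3: approximating $A$.* For $-p\le k\le0$, let $A_k$ be the union of the dyadic vertical intervals of length $2^kn$ contained in $A$. In particular $A_{-p}=A$. For $k>0$, let $A_k$ be the union of the dyadic cubes of $8^k$ cells that are at least half filled by $A_0$. Write $k_+=\max(k,0)$. We claim that, for given $r$,
$$
|A_k\triangle A_{k+1}|\le C2^knr,\qquad \ln\#\{\text{possible }A_k\}\le C(|k|+1)\,r\,4^{-k_+},\tag{10}
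$$
and that $A_k$ is empty when $4^k>Cr$.

For $k\le0$, every partly filled interval contains a vertical boundary bond, so $|A\setminus A_k|\le2^knv$. Also, $A_k$ has at most $r$ vertical boundary bonds. Given $\Gamma$, these lie among at most $12r2^{|k|}$ positions. This proves (10) at these levels.

For $k>0$, regard $A_0$ as a set of cells. It has at most $36r$ boundary faces, each touching $\Gamma$. Use the isoperimetric inequality
$$
\min\big(|Q\cap A_0|,|Q\setminus A_0|\big)^{2/3}\le C\,\#\{\text{boundary faces of }A_0\text{ inside }Q\},
$$
where $Q$ is a cube or a pair of adjacent cubes. For single cubes, it shows that $A_0\triangle A_k$ has at most $C2^kr$ cells. For pairs, it shows that each boundary face of $A_k$, at its own scale, requires $c4^k$ boundary faces of $A_0$ nearby.

So $A_k$ has at most $f=\lfloor Cr4^{-k}\rfloor$ faces, each within distance $C2^k$ of $\Gamma$. If $f=0$, then $A_k$ is empty. Otherwise, list the faces in the order in which the walk passes them. Their successive displacements have total length at most $Cr$, which leaves at most $(Cr/f)^{Cf}$ possibilities. This completes the proof of (10).

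*Step 4: the union bound.* Put $y_k=cJr2^{-|k|/4}$, with $c$ so small that $\sum_ky_k\le3Jr/8\le3W/4$. Since $\sigma^2n\le2\rho J$, Eqs. (7) and (10) give
$$
\Pr\big(|F_{A_k}-F_{A_{k+1}}|\ge y_k\big)\le2\exp\big[-c(J/\rho)\,r\,2^{-k-|k|/2}\big].
$$
For large $J/\rho$, this exponent dominates the entropy in (10) at every level. The factor $r2^{-k-|k|/2}$ equals $r2^{|k|/2}$ for $k<0$, and is at least $cr^{1/4}$ for $1\le4^k\le Cr$. The sum over all $r$, $k$ and pairs $(A_k,A_{k+1})$ therefore tends to zero as $J/\rho\ge1/\delta$ grows, uniformly in the box.

Outside this exceptional event, telescoping to $F_\emptyset=0$ gives $F_A\le3W/4$ for all $A\in\mathcal A$. With (8) and (9), this proves (d). ∎

We turn to the shape of the coexistence region at zero temperature, now on the isotropic lattice $\mathbb Z^d$. The fields may have any stationary, integrable law that is symmetric under $h\to-h$, including the discrete law of Ref. [5]. Let $M(b)$ be the ground-state magnetization of the random-field Ising model with coupling $J$ and fields $h_i+b$. Put $m^*=M(0^+)$.

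**Theorem 2.** *Let $T=0$ and $K=J>0$, so that $D=\Delta-2dJ$. Put $D_+=\max(D,0)$. Away from their jumps, the density and magnetization are*
$$
x=1-\tfrac12\big[M(H+D_+)-M(H-D_+)\big],\qquad \overline{\langle s\rangle}=\tfrac12\big[M(H+D_+)+M(H-D_+)\big].\tag{11}
$$
*At $H=D=0$, the coexisting densities are exactly*
$$
x_{\rm dense}=1,\qquad x_{\rm dilute}=1-m^* .\tag{12}
$$
*If the same random variables are instead added to $\Delta$, with no magnetic field, these densities are $(1\pm m^*)/2$.*

*Proof.* For $K=J$ we have $V(s,s')=J|s-s'|$. We use the level-set decomposition known from convex optimization [14]. Put $\tau_i=+1$ if $s_i\ge0$ and $\tau'_i=+1$ if $s_i=1$, with both equal to $-1$ otherwise. Spin-1 configurations then correspond one-to-one to pairs $\tau\ge\tau'$, with
$$
s=\tfrac12(\tau+\tau'),\qquad s^2=1-\tfrac12(\tau-\tau').
$$
On a periodic box of $N$ sites, define the Ising energy $I_b(\tau)=J\sum|\tau_i-\tau_j|-\sum(h_i+b)\tau_i$. Then
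$$
\mathcal H=DN+\tfrac12I_{H+D}(\tau)+\tfrac12I_{H-D}(\tau').\tag{13}
$$

For $D>0$, take any pair $\tau,\tau'$ and replace it by its sitewise maximum and minimum. This does not raise the bond terms, and it strictly lowers the field terms unless $\tau\ge\tau'$ already. The constraint can therefore be dropped, and the two Ising energies minimized separately.

For $D<0$, rewrite (13) as
$$
\mathcal H=DN+\tfrac12I_H(\tau)+\tfrac12I_H(\tau')+|D|\,\#\{i:s_i=0\}.
$$
This is minimized by taking $\tau=\tau'$ to be an Ising ground state.

In both cases the ground-state energy per site is $D+\frac12[e(H+D_+)+e(H-D_+)]$, where $e$ is the Ising ground-state energy and $M=-e'$. Differentiation gives (11). Since $M$ is odd, (12) follows.

With random crystal fields and no magnetic field, replacing $s$ by $|s|$ cannot raise the energy. Setting $s=(1+\tau)/2$ turns $2\mathcal H$, up to a constant, into an Ising energy with coupling $(J+K)/2$ and fields $-(D+h_i)$. For $K=J$ this gives $x=[1-M(D)]/2$. ∎

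Equation (12) exhibits the asymmetry of Ref. [5] in its extreme form. The dense branch does not move with the disorder, and all the variation is on the dilute branch. Random crystal fields with the same law give a gap of the same width, placed symmetrically. By (11), the coexistence sheet $H=0$, $D<0$ and the two wings $H=\pm D$, $D>0$ arise from the same jump of $M$, so they end at the same disorder strength.

The width of the gap is $m^*$. The threshold for this first-order transition is therefore exactly the ordering threshold of the random-field Ising model, and
$$
\beta_u=\beta_{\rm RFIM}
$$
whenever either exponent exists, both being defined by varying the disorder strength. For Gaussian fields in $d=3$, $m^*>0$ at weak disorder [7,8]. Published ground-state computations give $\sigma_c\approx2.27J$ and $\beta_{\rm RFIM}=0.017\pm0.005$ [15], which accounts for a nearly flat coexistence top. A link between disordered first-order transitions and random-field Ising exponents was proposed for random bonds by Cardy and Jacobsen [16]. Here it is an identity. The two kinds of disorder have equal thresholds in this case, so the greater effectiveness of random fields reported in Ref. [5] does not hold for all $K$.

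Several questions remain open. Theorem 1 requires strong anisotropy, and even in part (c) it allows a residual jump of size at most $e^{-\lambda}$. Excluding that jump would mean proving continuity at a three-dimensional random-field ordering transition, which is unresolved even for Ising spins. Theorem 2 is restricted to $K=J$ and $T=0$, and we do not claim that its exponent also governs $K=0$. We have not addressed the reentrance reported in Ref. [5].

---

[1] M. Aizenman and J. Wehr, Phys. Rev. Lett. **62**, 2503 (1989); Commun. Math. Phys. **130**, 489 (1990).

[2] K. Hui and A. N. Berker, Phys. Rev. Lett. **62**, 2507 (1989).

[3] Y. Imry and S.-k. Ma, Phys. Rev. Lett. **35**, 1399 (1975); Y. Imry and M. Wortis, Phys. Rev. B **19**, 3580 (1979).

[4] A. Falicov and A. N. Berker, Phys. Rev. Lett. **76**, 4380 (1996).

[5] A. Kabakçıoğlu and A. N. Berker, Phys. Rev. Lett. **82**, 2572 (1999); arXiv:cond-mat/9811235.

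[6] M. Kaufman and M. Kanner, Phys. Rev. B **42**, 2378 (1990); P. V. Santos, F. A. da Costa and J. M. de Araújo, arXiv:1705.08328; S. Mukherjee and Sumedha, arXiv:2203.05330.

[7] J. Z. Imbrie, Commun. Math. Phys. **98**, 145 (1985); J. Bricmont and A. Kupiainen, *ibid.* **116**, 539 (1988).

[8] J. Ding and Z. Zhuang, Commun. Pure Appl. Math. **77**, 37 (2024).

[9] Y. Chen, J. Zhou, R. Liu and H.-J. Zhou, arXiv:2507.11445; B. Jahnel, D. Kamecke and C. Külske, arXiv:2605.18744.

[10] J. van den Berg, Commun. Math. Phys. **152**, 161 (1993); S. Sheffield, *Random Surfaces*, Astérisque **304** (2005); M. Aizenman, M. Harel and R. Peled, J. Stat. Phys. **180**, 304 (2020).

[11] J. Fröhlich, R. Israel, E. H. Lieb and B. Simon, Commun. Math. Phys. **62**, 1 (1978); R. Kotecký and S. B. Shlosman, *ibid.* **83**, 493 (1982); M. Biskup, in Lecture Notes in Mathematics **1970** (Springer, 2009), p. 1.

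[12] J. Chalker, J. Phys. C **16**, 6615 (1983); D. S. Fisher, J. Fröhlich and T. Spencer, J. Stat. Phys. **34**, 863 (1984).

[13] Á. Timár, Proc. Amer. Math. Soc. **141**, 475 (2013).

[14] D. S. Hochbaum, J. ACM **48**, 686 (2001); J. Darbon and M. Sigelle, J. Math. Imaging Vis. **26**, 261 (2006).

[15] A. A. Middleton and D. S. Fisher, Phys. Rev. B **65**, 134411 (2002).

[16] J. Cardy and J. L. Jacobsen, Phys. Rev. Lett. **79**, 4063 (1997).
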